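\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\uH}{\underline H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Finite generation over integral differential operators]{Finite generation of local cohomology modules over integral differential operators}
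\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring over $\ZZ$. A localization $R_f$, or a local cohomology module $H^i_I(R)$, can fail to be finitely generated over the ring of differential operators of $R$. We give a necessary and sufficient condition for finite generation at each sufficiently large prime. We deduce that $R_f$ is finitely generated only when $1/f$ generates it. When $f$ has isolated singularities, we decide by a topological condition whether this happens away from finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring over a field and let $D$ be its ring of differential operators. In characteristic $0$, Bernstein \cite{Bern} proved that each localization $R_f$ is generated over $D$ by some power of $1/f$. In characteristic $p$, \`Alvarez Montaner, Blickle and Lyubeznik \cite{ABL} found an operator taking $1/f$ to $1/f^p$, and concluded that $1/f$ itself is a generator. In both cases the modules $H^i_I(R)$ have finite length over $D$ \cite{Lyu93,Lyu97}.

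Less is known over $\ZZ$. The modules $H^i_I(R)$ still have finitely many associated primes \cite{BBLSZ}, but they need not be finitely generated over $D$. For the $2\times2$ minors of a generic $2\times 3$ matrix $X$, Lyubeznik, Singh and Walther \cite{LSW} showed that $H^3_I(\ZZ[X])\cong H^6_{\mathfrak m}(\QQ[X])$, and this module is not finitely generated. To our recollection, the localization at the quadric $x_1x_2+x_3x_4$ is also a known counterexample, and we claim no novelty for it. See \cite{WZ} for a survey of the subject. Berthelot \cite{Ber96} obtained a finiteness theorem for overconvergent functions, but it requires completing the operators and inverting $p$. What has remained open is to say \emph{when} finite generation holds. We know of no earlier positive result beyond cases that yield to direct computation, such as smooth subschemes and monomial ideals.

We solve this problem at all sufficiently large primes $p$. The module $H^i_I(\Zp[x])$ is finitely generated if and only if it is generated by Koszul cohomology. This in turn is equivalent to finitely many congruences involving the stable image of the Cartier operator (Theorem~\ref{main}). For an $F$-injective reduction the criterion becomes a statement in characteristic $0$ (Corollary~\ref{finj}), and it settles the case of rational singularities (Corollary~\ref{rational}).

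For localizations, we show that $\ZZ[x]_f$ is either generated by $1/f$ or not finitely generated. At a large prime, finite generation holds exactly when the equation $\delta(1/f)=1/f^p$ of \cite{ABL} can be solved over $\Zp$ (Theorem~\ref{loc}). It forces a multiplier ideal to generate $\QQ[x]_f$ (Theorem~\ref{mult}). For isolated singularities this last condition is also sufficient, and it means that the top homology of each local complement is spanned by tori (Theorem~\ref{isolated}). Two limitations should be stated. Our criterion excludes finitely many primes. And for general nonisolated singularities it is arithmetic: we can translate it into characteristic $0$ only under a conjecture of Musta\c{t}\u{a} and Srinivas (Remark~\ref{MS}).

Section~\ref{pre} fixes notation, bounds some denominators and recalls the Cartier operators. The criterion is proved in Section~\ref{fin}. The proof uses Dwork's operators $\psi$, expanded as in Beukers--Vlasenko \cite{BV}, together with Frobenius descent as in \cite{ABL}. Section~\ref{hyp} treats hypersurfaces.

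\section{Preliminaries}\label{pre}

\subsection{\v Cech and Koszul Complexes}
Fix nonzero $f_1,\dots,f_r\in\ZZ[x]=\ZZ[x_1,\dots,x_n]$ and an integer $i$. For a prime $p$, put $R=\Zp[x]$ and $I=(f_1,\dots,f_r)R$. A bar denotes reduction modulo $p$, a hat denotes $p$-adic completion, and a subscript $\QQ$ denotes tensoring with $\QQ$. The phrase ``$p\gg0$'' excludes a finite set of primes that depends only on the data fixed in characteristic $0$. We always assume that $p$ divides no $f_j$.

For $\sigma\subseteq\{1,\dots,r\}$ let $f_\sigma=\prod_{j\in\sigma}f_j$. The \v Cech complex $C=\bigoplus_\sigma R_{f_\sigma}$ is the union of the subcomplexes $K_k=\bigoplus_\sigma Rf_\sigma^{-k}$. Here $K_k$ is the Koszul complex on $f_1^k,\dots,f_r^k$. Since $\bar R$ is a domain,
\begin{equation}\label{sat}
p^tC\cap K_k=p^tK_k .
\end{equation}
We write $M=H^i(C)=H^i_I(R)$, and we let $M_k$ be the image of $H^i(K_k)$ in $M$.

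\subsection{Integral Differential Operators}
The ring of differential operators of $R$ over $\Zp$ is $D=\bigoplus_\alpha R\,\del^{[\alpha]}$, where $\del^{[\alpha]}=\del^\alpha/\alpha!$. It contains the Weyl algebra $W=R\langle\del_1,\dots,\del_n\rangle$, and $W[1/p]=D_\QQ$. Its reduction is $\bar D=\bigcup_e\bar D^{(e)}$, where $\bar D^{(e)}=\End_{\bar R^{p^e}}(\bar R)$. In particular $\bar D^{(0)}=\bar R$.

\begin{lemma}\label{length}
Let $\Lambda$ be a finitely generated $D$-submodule of a holonomic $D_\QQ$-module. Then $\bar\Lambda$ has finite length over $\bar D$.
\end{lemma}
\begin{proof}
Let $\Lambda_k$ be the $\Zp$-span of the elements $x^\alpha\del^{[\beta]}u$, where $|\alpha|+|\beta|\le k$ and $u$ runs through a finite generating set. It is free of rank $O(k^n)$. So the images of the $\Lambda_k$ form an exhaustive filtration of $\bar\Lambda$, compatible with the Bernstein filtration, with dimensions $O(k^n)$. Over any field, a module with such a filtration has finite length \cite{Bav,Lyu11}.
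\end{proof}

\begin{lemma}\label{denom}
There is an integer $m\ge1$ such that, for $p\gg0$, the subcomplex $C_0=W\cdot K_m$ of $C$ has the following properties.
\begin{enumerate}
\item $p^{\lfloor k/4\rfloor}K_k\subseteq C_0$ for all $k\geq 1$.
\item The cohomology groups of $K_1$, $C_0$ and $C$ have no $p$-torsion.
\item $H^i(C_0)$ is generated over $W$ by the image of $H^i(K_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=f_\sigma$. By \cite{Bern,Kas} there is an equation
\[P(s)h^{s+1}=c\prod_l(a_ls+c_l)\,h^s,\]
where $P(s)\in\ZZ[x]\langle\del\rangle[s]$ and $c,a_l,c_l$ are positive integers. Choose $m$ larger than all the $c_l$, for all $\sigma$, and so large that $M_m$ generates the holonomic module $M_\QQ$.

For $m<j\le k$, the numbers $a_lj-c_l$ are distinct positive integers not exceeding $a_lk$. Their product divides $(a_lk)!$, so its $p$-adic valuation is at most $a_lk/(p-1)$. Putting $s=-m-1,\dots,-k$ proves (1) as soon as $p\nmid c$ and $p>4\sum_la_l$.

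The complexes $K_1$ and $C_0$ are localizations of complexes of finitely generated modules over the Noetherian rings $\ZZ[x]$ and $\ZZ[x]\langle\del\rangle$. A finitely generated module over either ring that is $\ZZ$-torsion is killed by a single nonzero integer. This gives (3), and it gives (2) for $K_1$ and $C_0$. For $C$, statement (2) is proved in \cite{BBLSZ}.
\end{proof}

From now on $p\ge m$ is as in Lemma~\ref{denom}. By (2), the cohomology of these three complexes commutes with reduction modulo $p^t$. We put
\[\Lambda=D\cdot M_m\subseteq M,\qquad H=H^i(\bar K_1)=H^i(K_1)/pH^i(K_1).\]
The quotient $M/\Lambda$ is torsion, and $H^i(C_0)$ maps into $\Lambda$. There are natural maps
\[H\xrightarrow{\ \rho\ }\bar\Lambda\xrightarrow{\ \pi\ }\bar M .\]
Note that $\bar\Lambda=\Lambda/p\Lambda$, so $\pi$ need not be injective.

\subsection{Cartier Operators}
Let $\phi$ be the endomorphism of $R$ with $\phi(x_j)=x_j^p$. Let $a,b$ run through $\{0,\dots,p-1\}^n$, and define $\psi_a\colon R\to R$ by
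\[u=\sum_ax^a\phi(\psi_au).\]
For $\delta\in D$ put $\delta_{ab}=\psi_a\circ\delta\circ x^b\circ\phi$. We have $[\delta_{ab},g]=[\delta,\phi(g)]_{ab}$ for $g\in R$. Hence $\delta_{ab}\in D$, and
\begin{equation}\label{rule}
\psi_a\circ\delta=\sum_b\delta_{ab}\circ\psi_b .
\end{equation}
Modulo $p^t$, inverting $f_\sigma$ is the same as inverting $\phi(f_\sigma)$. So the $\psi_a$ extend to chain maps of $C/p^tC$ and of $\hat C$. The rule \eqref{rule} persists, because a differential operator extends uniquely to a localization.

For a subset $S$ of a module with operators $\psi_a$, we let $\psi(S)$ be the subgroup generated by all the $\psi_a(S)$.

\begin{lemma}\label{morita}
Let $P$ be a $\bar D$-module with additive operators $\psi_a$ satisfying \eqref{rule}, and let $\Theta=(\psi_a)_a\colon P\to P^{\oplus p^n}$.
\begin{enumerate}
\item $\Theta(\bar DS)=(\bar D\psi(S))^{\oplus p^n}$ for every $S\subseteq P$.
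\item If $P$ has finite length and $\Theta$ is surjective, then $\Theta$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\delta\mapsto(\delta_{ab})$ identifies $\bar D^{(e+1)}$ with the ring of $p^n\times p^n$ matrices over $\bar D^{(e)}$. So it identifies $\bar D$ with a matrix ring over $\bar D$, and \eqref{rule} says that $\Theta$ is linear. The submodules of $P^{\oplus p^n}$ over the matrix ring are the modules $P'^{\oplus p^n}$, where $P'$ is a submodule of $P$. This proves (1). It also shows that the source and target of $\Theta$ have the same length, which proves (2).
\end{proof}

Modulo $p$, the operators give isomorphisms of complexes of abelian groups
\begin{equation}\label{koszul}
(\psi_a)_a\colon\bar K_{pk}\xrightarrow{\ \sim\ }\bar K_k^{\oplus p^n}.
\end{equation}
In particular they act on $H$, through $\bar K_1\subseteq\bar K_p$. Since $H$ is a coherent Cartier module, the chain of $\bar R$-modules $H\supseteq\psi(H)\supseteq\psi^2(H)\supseteq\cdots$ becomes constant. This is the theorem of Hartshorne--Speiser, Lyubeznik and Gabber; see \cite{BB}. We call its limit $\uH$. The next lemma is a form of results in \cite{ABL,Bli08}.

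\begin{lemma}\label{root}
The image of $\uH$ generates $\bar M$ over $\bar D$.
\end{lemma}
\begin{proof}
Let $P$ be the submodule that it generates. By \eqref{koszul}, $\Theta$ is bijective on $\bar M$. By Lemma~\ref{morita}, $\Theta(P)=P^{\oplus p^n}$. Thus $u\in P$ if and only if $\psi_au\in P$ for all $a$. Now $\psi_a(\bar K_k)\subseteq\bar K_{\lceil k/p\rceil}$. So every long enough word in the $\psi_a$ takes a given $u\in\bar M$ into the image of $\uH$.
\end{proof}

\section{Finite generation of $H^i_I(R)$}\label{fin}

We begin with a Nakayama lemma. Some hypothesis is needed for it, since the cyclic module $D\cdot e^{x_1}$ is a $\QQ$-vector space. We use the standard fact that local cohomology has geometric origin, and include a proof of the form we need. The notation for direct images is that of \cite{HTT}, with $h_+=\int_h$.

Call a simple $D_\QQ$-module \emph{geometric} if it embeds in a module $\iota_+\cH$ of the following kind. The map $\iota\colon Z\to\mathbb A^n_\QQ$ is the inclusion of a smooth irreducible closed subvariety of a principal open set. The connection $\cH$ is the Gauss--Manin connection $H^l_{dR}(Y/Z)$ of a smooth projective morphism $Y\to Z$.

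\begin{lemma}\label{geom}
All composition factors of $\QQ[x]_g$, for $g\neq0$, are geometric. Hence so are those of $M_\QQ$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the triangulated category of holonomic complexes whose cohomology modules have only geometric composition factors. We show by induction on $\dim Y$ that $h_+\cO_Y\in\mathcal G$ for every morphism $h\colon Y\to\mathbb A^n_\QQ$ from a smooth connected quasi-projective variety.

Stratify the complement of a dense open subset of $Y$ by smooth varieties. The localization triangles and the induction hypothesis show that the assertion holds for $Y$ if and only if it holds for the open subset. By resolution of singularities and generic smoothness, we may therefore assume the following. The map $h$ is projective; it is smooth over a smooth dense principal open subset $Z$ of $h(Y)$; and the complement of $j\colon h^{-1}(Z)\hookrightarrow Y$ is a simple normal crossing divisor.

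The kernel and cokernel of $j_!\cO\to j_+\cO$ are filtered by direct images of the structure sheaves of the closed strata of this divisor. By induction, the cone of $h_+j_!\cO\to h_+j_+\cO$ lies in $\mathcal G$. Since $\iota\colon Z\to\mathbb A^n_\QQ$ is an affine embedding, $\iota_!$ and $\iota_+$ are exact. So the maps induced on cohomology are the canonical maps $\iota_!\cH\to\iota_+\cH$, for the Gauss--Manin connections $\cH$ of $h^{-1}(Z)\to Z$. Their cokernels thus lie in $\mathcal G$. Their images are the minimal extensions. These are direct sums of geometric modules, because $\cH$ is semisimple \cite[4.2.6]{Del}. Hence $h_+j_+\cO\in\mathcal G$.
\end{proof}

\begin{theorem}\label{nak}
Let $p\gg0$, and let $Q$ be a finitely generated $D$-module such that $Q_\QQ$ is a subquotient of $M_\QQ$. If $Q=pQ$, then $Q=0$.
\end{theorem}
\begin{proof}
It suffices to show that $Q_\QQ=0$, for then a power of $p$ kills $Q$. Suppose not, and replace $Q$ by its image in a simple quotient $L$ of $Q_\QQ$. There are finitely many possibilities for $L$. For each of them fix an embedding $L\subseteq\iota_+\cH$ as in Lemma~\ref{geom}.

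After shrinking, the principal open set $\Spec\QQ[x]_g$ has \'etale coordinates $(t,y)$ in which $Z=\{y=0\}$, and $\cH$ is free. For $p\gg0$ these data extend over $\Zp$. That is, $(t,y)$ are \'etale coordinates on $\Spec R_g$, the ring $S=R_g/(y)$ is a domain in which $p$ is not a unit, and $Y$ has a smooth projective model over $S$ whose $l$-th de Rham cohomology $\cH_0$ is free. We have
\[\iota_+\cH=\bigoplus_\beta\del_y^{[\beta]}\cH\ \supseteq\ L_0:=\bigoplus_\beta\del_y^{[\beta]}\cH_0 ,\]
where $y$ kills $\cH$ and $\del_t$ acts on $\cH$ by the connection. Krull's intersection theorem gives $\bigcap_kp^kL_0=0$.

The Gauss--Manin connection of a smooth projective family defines a convergent $F$-isocrystal \cite{Ogus}; see also \cite[\S3]{Katz}. Convergence means that for $v\in\cH$ and $\epsilon>0$ there is a constant $c$ with
\[\del_t^{[\alpha]}v\in p^{-\lceil\epsilon|\alpha|\rceil-c}\,\cH_0\quad\text{for all }\alpha .\]
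Every integral operator on $R_g$ of order at most $k$ is a sum of terms $\del_y^{[\beta]}\,w\,\del_t^{[\alpha]}$ with $w\in R_g$ and $|\alpha|\le k$. It follows that for $u\in L$ and $\epsilon>0$ there is a constant $c$ with
\begin{equation}\label{tame}
\delta u\in p^{-\lceil\epsilon k\rceil-c}L_0\quad\text{for all $k$ and all $\delta\in D$ of order at most $k$.}
\end{equation}

Let $\mathbf u$ be a column of generators of $Q$. Then $\mathbf u=pP\mathbf u$ for a matrix $P$ over $D$, say with entries of order at most $d\ge1$. So $\mathbf u=p^kP^k\mathbf u$ for all $k$. Taking $\epsilon=1/(2d)$ in \eqref{tame} puts the entries of $\mathbf u$ in $\bigcap_kp^kL_0=0$. This is a contradiction.
\end{proof}

For the converse direction we put Cartier operators on $\bar\Lambda$. They cannot be obtained by restriction from $\bar M$, since $\pi$ may have a kernel.

\begin{lemma}\label{cartier}
There are additive operators $\psi_a$ on $\bar\Lambda$ that satisfy \eqref{rule} and have the following property. If $u$ is a cocycle of $K_p$ whose class $[u]\in M$ lies in $\Lambda$, then
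\begin{equation}\label{formula}
\psi_a\bigl([u]\bmod p\Lambda\bigr)=\rho\,[\psi_a\bar u].
\end{equation}
These operators commute with $\rho$ and with $\pi$.
\end{lemma}
\begin{proof}
Let $C^\dagger\subseteq\hat C$ consist of the sums $\sum_{j\ge0}p^ju_j$ for which there is an $l$ such that $u_j\in K_{j+l}$ for all $j$. This is a subcomplex of $D$-modules. By Lemma~\ref{denom}(1), each such series also converges in $\hat C_0[1/p]$. If its sum in $\hat C$ is zero, then \eqref{sat} gives
\[\sum_{j<t}p^ju_j\in p^tC\cap K_{t+l}=p^tK_{t+l}\subseteq p^{\,t-\lfloor(t+l)/4\rfloor}C_0 ,\]
so its sum in $\hat C_0[1/p]$ is zero too. We obtain a chain map $C^\dagger\to\hat C_0[1/p]$. It is $D$-linear, as each element of $W[1/p]$ acts continuously on the target.

Next let $h=f_\sigma$, and write $\phi(h)=h^p+pg$. Expanding $h^{-pl}=(\phi(h)-pg)^{-l}$ gives, for $w\in R$ and $l\ge1$,
\begin{equation}\label{series}
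\psi_a\Bigl(\frac{w}{h^{pl}}\Bigr)=\sum_{j\ge0}\binom{l+j-1}{j}p^j\,\frac{\psi_a(wg^j)}{h^{l+j}} .
\end{equation}
Thus $\psi_a(C)\subseteq C^\dagger$. By Lemma~\ref{denom}(2) and (3) there is a $W$-linear map
\[H^i(\hat C_0)\to\varprojlim H^i(C_0/p^tC_0)=\varprojlim H^i(C_0)/p^tH^i(C_0)\to\hat\Lambda .\]
Composing these maps, we get additive maps
\[\Psi_a\colon M\to H^i(C^\dagger)\to H^i(\hat C_0)[1/p]\to\hat\Lambda[1/p]\]
that satisfy \eqref{rule}. Here $\hat\Lambda$ is torsion-free and $\hat\Lambda/p\hat\Lambda=\bar\Lambda$.

Let $u$ be a cocycle of $K_p$, so that we may take $l=1$ in \eqref{series}. The term with $j=0$ lies in $K_1$ and lifts $\psi_a\bar u$. Each term with $j\ge1$ lies in $p^{\,j-\lfloor(j+1)/4\rfloor}C_0\subseteq pC_0$. Hence $\Psi_a[u]$ lies in $\hat\Lambda$ and reduces to $\rho[\psi_a\bar u]$.

Since $m\le p$, this applies to all classes in $M_m$. By \eqref{rule}, $\Psi_a(\Lambda)\subseteq\hat\Lambda$. Reduction modulo $p$ now gives operators on $\bar\Lambda$ satisfying \eqref{rule} and \eqref{formula}. Formula \eqref{formula} shows that they commute with $\rho$, and that $\pi\psi_a=\psi_a\pi$ on the image of $M_m$. By \eqref{rule}, the last equality holds on all of $\bar\Lambda$.
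\end{proof}

\begin{prop}\label{surj}
If $\psi(\bar\Lambda)$ generates $\bar\Lambda$ over $\bar D$, then $M=\Lambda$.
\end{prop}
\begin{proof}
By Lemmas~\ref{length} and \ref{morita}, the map $\Theta$ is injective on $\bar\Lambda$. Hence an element killed by all words of some fixed length in the $\psi_a$ is zero.

Let $u\in\ker\pi$. For some $e\ge1$ it lies in the $\bar D^{(e)}$-span of the image of $M_m$. By \eqref{rule} and \eqref{formula}, each $\psi_au$ lies in $\bar D^{(e-1)}\rho(H)$. Continuing, we see that every word of length $e$ takes $u$ to an element $\rho(v)$ with $v\in H$. As $\pi$ commutes with the $\psi_a$, the class $v$ vanishes in $\bar M$. It therefore vanishes in $H^i(\bar K_{p^{e'}})$ for all large $e'$. By \eqref{koszul}, all words of length $e'$ kill $v$. So all long words kill $u$, and $u=0$.

We have shown that $\Lambda\cap pM=p\Lambda$. Since $M$ has no $p$-torsion, neither does $M/\Lambda$. But $M/\Lambda$ is torsion, so it is zero.
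\end{proof}

We can now prove the criterion.

\begin{theorem}\label{main}
For $p\gg0$, the following conditions on $M=H^i_I(\Zp[x])$ are equivalent.
\begin{enumerate}
\item $M$ is finitely generated over $D$.
\item Every subset of $M$ whose image generates $\bar M$ over $\bar D$ generates $M$ over $D$.
\item $M$ is generated by the image $M_1$ of the Koszul cohomology $H^i(f_1,\dots,f_r;R)$.
\item $\rho(\uH)$ generates $\bar\Lambda$ over $\bar D$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), apply Theorem~\ref{nak} to the quotient of $M$ by the submodule that the subset generates. Lemma~\ref{root} gives (2)$\Rightarrow$(3). If (3) holds, then $\Lambda=M$, and (4) is again Lemma~\ref{root}. If (4) holds, then $\psi(\bar\Lambda)$ contains $\rho(\psi(\uH))=\rho(\uH)$, so it generates $\bar\Lambda$. By Proposition~\ref{surj}, $M=\Lambda$, which is finitely generated.
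\end{proof}

\begin{remark}
Let $u_1,\dots,u_s$ generate $M_m$ over $R$, and let $G\subseteq M_1$ be the image of a set of lifts of $\uH$. Condition (4) says that $u_j\in DG+p\sum_kDu_k$ for each $j$. The $u_j$ can be chosen independently of $p$.
\end{remark}

\begin{cor}\label{finj}
Let $p\gg0$ and $E=\Ext^i_R(R/I,R)$. If $M$ is finitely generated over $D$, then the image of $E_\QQ$ generates $M_\QQ$. The converse holds if $\bar R/I\bar R$ is $F$-injective.
\end{cor}
\begin{proof}
For $p\gg0$ we have $\bar E=\Ext^i_{\bar R}(\bar R/I\bar R,\bar R)$. Its image in $\bar M$ is a root in the sense of \cite{Lyu97}, and a root generates over $\bar D$ by \cite{ABL}. So the first assertion follows from Theorem~\ref{main}(2).

The natural map $\bar E\to\Ext^i_{\bar R}(\bar R/I^{[p]}\bar R,\bar R)=F^*\bar E$ defines operators $\psi_a$ on $\bar E$. By local duality, $F$-injectivity gives $\psi(\bar E)=\bar E$. A comparison map from the Koszul complex to a free resolution of $R/I$ factors $E\to M$ through $H^i(K_1)$. Comparison maps are unique up to homotopy, so $\bar E\to H$ commutes with the $\psi_a$. Its image therefore lies in $\uH$. If $E_\QQ$ generates $M_\QQ$, then clearing denominators shows that the image of $E$ generates $\Lambda$ for $p\gg0$. Thus Theorem~\ref{main}(4) holds.
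\end{proof}

\begin{cor}\label{rational}
Suppose that $I_\QQ$ defines a geometrically integral variety of codimension $c$ with rational singularities, and let $p\gg0$. Then $H^c_I(R)$ is finitely generated over $D$ if and only if $H^c_I(R)_\QQ$ is simple. For $i\ne c$, the module $H^i_I(R)$ is finitely generated if and only if it is zero.
\end{cor}
\begin{proof}
For $p\gg0$ the ring $\bar R/I\bar R$ is an $F$-rational domain \cite{Hara,MeS}. So it is Cohen--Macaulay and $F$-injective. Corollary~\ref{finj} gives the case $i\neq c$, and it shows that simplicity is sufficient when $i=c$.

Conversely, let $i=c$ and suppose that $M$ is finitely generated. The unique simple submodule $L$ of $M_\QQ$ agrees with $M_\QQ$ along the smooth locus. Hence it contains the image of $hE$ for some $h\in\ZZ[x]\setminus I_\QQ$. For $p\gg0$ the image of $hE$ in $\bar M$ is nonzero. By \cite{Bli04}, $F$-rationality implies that $\bar M$ is simple. So $hE$ generates $M$ by Theorem~\ref{main}(2), and $L=M_\QQ$.
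\end{proof}

\begin{example}
Let $I$ be generated by the minors of a fixed size $t\ge2$ of a generic matrix. The modules $H^i_I(\ZZ[x])$ with $i\ne c$ are $\QQ$-vector spaces \cite{LSW}. The remaining module $H^c_I(\QQ[x])$ is simple exactly when the matrix is not square \cite{RW}. Thus, for $p\gg0$, the module $H^c_I(\Zp[x])$ is finitely generated for nonsquare matrices and is not finitely generated for square ones.
\end{example}

\section{Localizations and hypersurface singularities}\label{hyp}

\subsection{Test ideals and multiplier ideals}
Let $f\in\ZZ[x]$ be nonzero, and take $r=i=1$, so that $M=R_f/R$. Since $R=D\cdot1\subseteq Df^{-1}$, the module $R_f$ is finitely generated, or is generated by $f^{-1}$, if and only if $M$ is.

\begin{theorem}\label{loc}
\begin{enumerate}
\item Let $N\ge1$. If $\ZZ[1/N][x]_f$ is finitely generated over the differential operators of $\ZZ[1/N][x]$, then $f^{-1}$ generates it.
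\item Let $p\gg0$. Then $\Zp[x]_f$ is finitely generated over $D$ if and only if there is $\delta\in D$ with $\delta(f^{-1})=f^{-p}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $Q$ be the quotient by the submodule that $f^{-1}$ generates. Theorem~\ref{main}, applied at one large prime, gives $Q_\QQ=0$. As $Q$ is finitely generated, some positive integer kills it. On the other hand, $f^{-1}$ generates the localization modulo every prime \cite{ABL}. So $Q$ is divisible, and $Q=0$.

(2) Necessity is Theorem~\ref{main}(3). If $\delta$ exists, then $\Lambda=D[f^{-1}]$, because $m\le p$. Moreover $[f^{-p}]\in\Lambda$. By \eqref{formula}, the operator $\psi_0$ takes the class of $f^{-p}$ in $\bar\Lambda$ to the class of $f^{-1}$. So Proposition~\ref{surj} applies.
\end{proof}

Define the ideal $\tau_p\subseteq\bar R$ by $\psi^e(\bar Rf^{-1})=\tau_pf^{-1}$ for $e\gg0$. It is the test ideal $\tau(\bar f^{\,1-1/p^e})$ for $e\gg0$ \cite{BMS}. It contains $f$, and $\uH=\tau_pf^{-1}/\bar R$. Let $\tilde\tau_p$ be its preimage in $R$. By Theorem~\ref{main}(4),
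\begin{equation}\label{suff}
f^{-m}\in D\,\tilde\tau_pf^{-1}\quad\Longrightarrow\quad R_f=Df^{-1}.
\end{equation}

Let $J\subseteq\QQ[x]$ be the multiplier ideal $\mathcal J(f^{1-\epsilon})$ for a fixed small $\epsilon>0$. Put $J_R=J\cap R$, and let $\bar J$ be its image in $\bar R$. Hara and Yoshida \cite{HY} proved that $\bar J=\tau(\bar f^{\,1-\epsilon})$ for $p\gg0$. Consequently
\begin{equation}\label{HY}
\tau_p\subseteq\bar J\qquad(p\gg0).
\end{equation}

\begin{theorem}\label{mult}
Let $p\gg0$. If $R_f$ is finitely generated over $D$, then $Jf^{-1}$ generates $\QQ[x]_f$ over $D_\QQ$. The converse holds if $\tau_p=\bar J$.
\end{theorem}
\begin{proof}
By \eqref{HY} and Lemma~\ref{root}, the image of $J_Rf^{-1}$ generates $\bar M$. Since $f\in J$, the first assertion follows from Theorem~\ref{main}(2). Conversely, if $Jf^{-1}$ generates, then $f^{-m}\in WJ_Rf^{-1}$ for $p\gg0$. If also $\tau_p=\bar J$, then \eqref{suff} applies.
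\end{proof}

\begin{remark}\label{MS}
Musta\c{t}\u{a} and Srinivas \cite{MS} conjectured that, for infinitely many $p$, the test ideals of $\bar f$ are the reductions of the multiplier ideals of $f$ for all exponents at once. This would give $\tau_p=\bar J$ for those primes. Under their conjecture, $\Zp[x]_f$ is therefore finitely generated for infinitely many $p$ if and only if $Jf^{-1}$ generates $\QQ[x]_f$. We do not use the conjecture anywhere.
\end{remark}

\subsection{Isolated singularities}
Assume that $n\ge2$ and that $\mathfrak a=(f,\del_1f,\dots,\del_nf)$ has finitely many complex zeros. For such a zero $z$, let $U_z$ be the complement of $\{f=0\}$ in a small ball around $z$. Choose a log resolution $\mu\colon Y\to\mathbb A^n_\QQ$ that is an isomorphism away from these points and whose fibers over them are divisors. Let $E$ be the reduced total transform of $\{f=0\}$. Each point $w\in\mu^{-1}(z)$ at which $n$ components of $E$ meet determines a real $n$-torus $T_w\subseteq U_z$. In local equations $y_1,\dots,y_n$ of the components, it is $|y_1|=\dots=|y_n|=\eta$ with $\eta$ small.

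We need two standard facts about $U_z$. First, Grothendieck's comparison theorem \cite{Gro} gives an isomorphism
\begin{equation}\label{dR}
\cO^{an}_z[f^{-1}]\Big/\sum_j\del_j\cO^{an}_z[f^{-1}]\ \cong\ H^n(U_z;\CC),\qquad u\mapsto[u\,dx].
\end{equation}
Second, $H^n(U_z)$ carries a mixed Hodge structure \cite{Ste,PS}. Forms with logarithmic poles along $E$ have classes in $F^n$, and classes that vanish on all the $T_w$ have weights at most $2n-1$. Recall also that $Jf^{-1}dx=H^0(Y,\omega_Y(E))$.

\begin{theorem}\label{isolated}
If $f$ has isolated singularities, the following are equivalent.
\begin{enumerate}
\item For some $N$, the module $\ZZ[1/N][x]_f$ is generated by $f^{-1}$ over the differential operators of $\ZZ[1/N][x]$.
\item $\Zp[x]_f$ is finitely generated over $D$ for infinitely many $p$.
\item $Jf^{-1}$ generates $\QQ[x]_f$ over $D_\QQ$.
\item For every singular point $z$, the tori $T_w$ span $H_n(U_z;\QQ)$.
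\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{mult}. If (3) holds, then \eqref{dR} shows that logarithmic forms span $H^n(U_z;\CC)$. So this space equals its $F^n$. By Hodge symmetry, all its weights are at least $2n$. A class that vanishes on every $T_w$ is therefore zero, which is (4).

Assume (4). We prove (1) in three steps.

\emph{Step 1: residues modulo $p$.} Spread out $Y$ and $E$ over $A=\ZZ[1/N]$ so that the $n$-fold points of $E$ form a finite \'etale $A$-scheme $\Spec B$. The completion of $Y$ along this scheme is $B[[y_1,\dots,y_n]]$, in which $f$ is a unit times a monomial on each component. For $u\in A[x]_f$, let $\Res(u)\in B$ be the coefficient of $dy_1\cdots dy_n/(y_1\cdots y_n)$ in $\mu^*(u\,dx)$. Its complex components are the periods $(2\pi\sqrt{-1})^{-n}\int_{T_w}u\,dx$.

Let $p\gg0$ and $\kappa=\psi_{(p-1,\dots,p-1)}$. Then $u\,dx\mapsto\kappa(u)\,dx$ is the Cartier operator on top forms, which does not depend on coordinates. Computing it in the coordinates $y$ gives
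\[\Res(\kappa u)^p=\Res(u)\quad\text{in }\bar B,\qquad u\in\bar R_f .\]
The Frobenius of $\bar B$ has finite order, and $\kappa^eu\in\tau_pf^{-1}$ for $e\gg0$. Hence
\begin{equation}\label{res}
\Res(\tau_pf^{-1})=\Res(\bar R_f).
\end{equation}
By \eqref{HY} and \eqref{res}, the submodules $\Res((J\cap A[x])f^{-1})\subseteq\Res(A[x]_f)$ of $B$ have the same image in $\bar B$ for all $p\gg0$. So they have the same rank, and
\begin{equation}\label{resQ}
\Res(Jf^{-1})=\Res(\QQ[x]_f).
\end{equation}

Put $J'=\{g\in J:\Res(g/f)=0\}$. This is an ideal, because residues of logarithmic forms are linear over $\QQ[x]$. For $p\gg0$, the submodule $\Res(J_Rf^{-1})$ is saturated in $B\otimes\Zp$. Given $g\in J_R$, use \eqref{HY} and \eqref{res} to choose $g'\in J_R\cap\tilde\tau_p$ with $\Res((g-g')/f)\equiv0$ modulo $p$. Saturation gives $g-g'\in pJ_R+(J'\cap R)$. Thus
\begin{equation}\label{JJ}
J_R\subseteq\tilde\tau_p+(J'\cap R).
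\end{equation}

\emph{Step 2: punctual quotients in characteristic $0$.} Let $M'=D_\QQ\,\mathfrak af^{-1}$. The quotient $\QQ[x]_f/M'$ is supported at the singular points. By Kashiwara's equivalence, it becomes over $\CC$ a direct sum of modules $\Delta_z=H^n_{\mathfrak m_z}(\CC[x])$. The residue functional $\res\colon\Delta_z\to\CC$ kills derivatives, and its kernel contains no nonzero $\CC[x]$-submodule.

Let $\lambda\colon\CC[x]_f\to\Delta_z$ be a homomorphism of modules over the Weyl algebra. It extends to $\cO_z^{an}[f^{-1}]$. By \eqref{dR}, the functional $\res\circ\lambda$ factors through $H^n(U_z;\CC)$. By (4), it is therefore a linear combination of components of $\Res$. It follows that $\lambda$ kills $J'f^{-1}$. It also follows, by \eqref{resQ}, that $\lambda=0$ if $\lambda$ kills $Jf^{-1}$. We conclude that
\[J'f^{-1}\subseteq M'\qquad\text{and}\qquad M'+D_\QQ Jf^{-1}=\QQ[x]_f .\]
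Clearing finitely many denominators, we get for $p\gg0$
\begin{equation}\label{spread}
(J'\cap R)f^{-1}\subseteq W\mathfrak af^{-1},\qquad f^{-m}\in W(\mathfrak a+J_R)f^{-1}.
\end{equation}

\emph{Step 3: conclusion.} The Cartier operator fixes $d\log f\wedge d\log x_2\wedge\dots\wedge d\log x_n$. Hence
\[\kappa^e\Bigl((x_2\cdots x_n)^{p^e-1}\frac{\del_1f}{f}\Bigr)=\frac{\del_1f}{f}\quad\text{for all }e,\]
and $\del_1f\in\tilde\tau_p$. The same holds for the other partial derivatives, so $\mathfrak a\subseteq\tilde\tau_p$. Together with \eqref{JJ} and \eqref{spread}, this gives $f^{-m}\in W\tilde\tau_pf^{-1}$. By \eqref{suff}, $R_f=Df^{-1}$ for all $p\gg0$. Inverting the remaining primes proves (1).
\end{proof}

\begin{example}
Let $n=2$. We may replace $f$ by its squarefree part. Each $U_z$ is homotopy equivalent to a link complement in the $3$-sphere. Its second homology is spanned by the boundary tori, and these are among the $T_w$. By Theorems~\ref{isolated} and \ref{loc}(1), for every nonzero $f\in\ZZ[x_1,x_2]$ there is an $N$ such that $f^{-1}$ generates $\ZZ[1/N][x_1,x_2]_f$.
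\end{example}

\begin{example}
Let $n\ge3$, and let $f$ define a smooth hypersurface $V\subseteq\mathbb P^{n-1}$ of degree $d\ge2$. Blowing up the origin gives a divisor $E$ with two components, so there are no tori. The space $H^n(U_0;\CC)$ is isomorphic to the primitive middle cohomology of $V$. This vanishes only when $d=2$ and $n$ is odd. Hence, for $p\gg0$, the module $\Zp[x]_f$ is finitely generated for quadrics in an odd number of variables, and in no other case.
\end{example}

\begin{example}
Let $n=3$, and let $L_z$ be the link of the singular point $z$. The Gysin sequence and Poincar\'e duality show that (4) holds at $z$ if and only if $H^1(L_z)$ has weight $0$. This means that all exceptional curves in a resolution of the surface are rational. So Du Val singularities and cusps satisfy the condition, and simple elliptic singularities do not.
\end{example}

\end{document}
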